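# Financing Several Public Goods via Transport Certificates

Claude

*Autonomous unpublished manuscript*

**Abstract.** When nobody can be excluded and nobody can be forced to pay, $n$ agents with private values can raise only order $\sqrt n$ for a public good. We determine how much they can raise for $k$ goods at once. If the value density is continuous and positive at the origin, the optimal revenue is of order $\sqrt{n\ln n}$ for two goods and $n^{1-1/k}$ for $k\ge3$ goods, and we find the leading constants. We also find the limiting second-best level of provision at every cost. It is given by a normal law for two goods and by a stable law of index $k/(k-1)$ for more. When costs are proportional to $n$ and the number of goods is critical, the limit is given by the Landau law. The upper bounds hold for all Bayesian mechanisms and are certified by explicit transports of the type distribution. They are attained in the limit by dominant-strategy mechanisms that build all of the goods or none.

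## 1 Introduction

*Public good provision* is the problem of choosing which projects to build, and who pays for them, when values are private and participation is voluntary. For one good the problem is one-dimensional, and the optimal mechanism has been known since Güth and Hellwig [GH86]. Rob [Rob89] and Mailath and Postlewaite [MP90] showed that it performs badly in large populations. If the cost is proportional to the number of agents $n$, the probability of provision tends to zero even when provision is almost surely efficient. The reason is that a typical agent is pivotal with probability $O(n^{-1/2})$ [AS00]. Costs that grow more slowly than $\sqrt n$ can be financed, and costs that grow faster cannot; see Hellwig [Hel03] and Xi and Xie [XX23].

With several goods, the designer can make the provision of each depend on the reports about all of them. For a fixed set of agents, linking sufficiently many decisions restores approximate efficiency [JS07, FN06]. This does not say what a given number of goods achieves in a large population. That question is a multi-dimensional design problem with many agents, and solutions to such problems are rare. Fang and Norman [FN10] solve a case with two excludable goods and binary values. To our knowledge, for continuous values even the order of the revenue available from two non-excludable goods was unknown.

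We solve the problem in the large-population limit.

1. We bound all Bayesian mechanisms by moving probability mass from the lowest types to the prior and adding up incentive constraints along the way (Section 3).

2. For a fixed number of goods we use a transport between concentric simplices (Section 5). Theorem 1 gives the optimal revenue, with its constant, and the second-best provision at every cost. Values may be correlated across goods. For uniform values (Section 7):
   - linking two goods multiplies the revenue by the unbounded factor $\sqrt{(3/8)\ln n}$;
   - three goods raise about $1.04\,n^{2/3}$.

3. For costs proportional to $n$ we use a second transport. Theorem 2 gives the exact limit of second-best provision when the expected number of agents who value the grand bundle below its per-capita cost converges (Section 8).

4. In both settings pure bundling is asymptotically optimal. The mechanism adds up decreasing scores of the agents' bundle values, and builds everything if the total is small enough.

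Certifying optimality by a transport is a technique of Daskalakis, Deckelbaum and Tzamos [DDT13], who later allowed mean-preserving spreads as well [DDT17]. Reading a flow of incentive constraints as a system of virtual values is due to Cai, Devanur and Weinberg [CDW16]; see [KSTZ22] for a continuous version. Haghpanah and Hartline [HH21] prove optimality of pure bundling for one buyer by conditioning on the bundle value, as we do.

Our results are asymptotic and assume that the goods have equal costs. We do not identify the optimal mechanism for finite $n$.

## 2 The Provision Problem

There are $n$ agents and $k$ goods, each of which costs $C$ to build. Agent $i$ has a type $t_i=(t_{i1},\dots,t_{ik})\in\mathbb R_{\ge0}^k$. Types are drawn independently from a distribution $P$ with support $T$, mean $\mu$ and finite second moments. For a generic type $t$ we write $t_j$ for its coordinates and $S=\sum_j t_j$ for its *bundle value*. The distribution function of $S$ is $G$. Unless otherwise marked, expectations and norms are taken under $P$.

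A mechanism maps reports to payments and to probabilities $x_1,\dots,x_k$ of building the goods. Agent $i$ gets $\sum_j x_jt_{ij}$ minus his payment. We consider mechanisms that are Bayesian incentive compatible (BIC) and interim individually rational (IR).

Fix an agent. Let $q(t)$ be the expected value of $(x_1,\dots,x_k)$ when he reports $t$, and let $u(t)$ be his interim utility. BIC and IR say that

$$u\ge0,\qquad u(t')\ge u(t)+q(t)\cdot(t'-t)\quad\text{for all }t,t'\in T. \tag{1}$$

Thus $u$ extends to a convex Lipschitz function with subgradient $q(t)\in[0,1]^k$ at each $t\in T$. The agent's expected payment is $\mathbb E[q\cdot t-u]$.

**Definition 1.** The *revenue* of a mechanism is its expected total payment, and $\mathrm{Rev}$ is the supremum of the revenue over BIC and IR mechanisms. Put $X=\frac1k\sum_jx_j$. A BIC and IR mechanism is *feasible* if its revenue is at least $kC\,\mathbb E X$. The *second-best provision* $\Pi$ is the supremum of $\mathbb EX$ over feasible mechanisms.

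The quantity $\Pi$ also measures welfare. Suppose that all goods have the same mean value $\mu_1$, and that $C/n$ stays bounded away from $\mu_1$ and below it. By Cauchy–Schwarz, the expected surplus of a mechanism is $k(n\mu_1-C)\,\mathbb EX+O(k\sqrt n)$. The ratio of second-best to first-best surplus is therefore $\Pi+O(n^{-1/2})$.

## 3 Certificates and Bundling Mechanisms

**Definition 2.** An integrable function $\ell:T\to\mathbb R^k$ is a *certificate* if $\mathbb Eu\ge\mathbb E[q\cdot\ell]$ for every pair $(u,q)$ satisfying (1).

**Lemma 1.** *If $\ell$ is a certificate, the revenue of any BIC and IR mechanism is at most*

$$\sum_j\mathbb E\Big[x_j\sum_i\big(t_{ij}-\ell_j(t_i)\big)\Big].$$

*Proof.* Agent $i$ pays at most $\mathbb E[q(t_i)\cdot(t_i-\ell(t_i))]$, and $q_j(t_i)=\mathbb E[x_j\mid t_i]$. Sum over $i$. ∎

Both of our certificates first move mass gradually away from the low types, and then send it to the prior in one step. For the last step, take $t'\sim P$ and $t\sim\nu$ independently in (1). For any probability measure $\nu$ on $T$ with bounded support, this gives

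$$\mathbb Eu\ \ge\ \int\big[u(t)+q(t)\cdot(\mu-t)\big]\,d\nu(t). \tag{2}$$

The matching lower bounds come from the following mechanisms.

**Definition 3.** Let $\psi:[0,\infty)\to[0,\infty]$ be nonincreasing and zero on $(s_1,\infty)$, and let $H\in\mathbb R$. The *score mechanism* builds all goods if $\sum_i\psi(S_i)\le H$, and none otherwise. If the goods are built, each agent pays the infimum of the bundle values at which they would still have been built.

The rule is monotone and charges critical values. It is therefore dominant-strategy incentive compatible and ex post individually rational. Let $Q(s)$ be the probability of provision when one agent has bundle value $s$. Let $Q_\infty$ be its constant value on $(s_1,\infty)$, and note that $Q_\infty\ge\mathbb EX$.

**Lemma 2.** *The revenue of a score mechanism is at least*

$$n\,(1-G(s_1))\Big(s_1Q_\infty-\int_0^{s_1}Q(s)\,ds\Big).$$

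*Proof.* By Myerson's formula [Mye81], an agent with bundle value $s$ pays $sQ(s)-\int_0^sQ\ge0$ in expectation. For $s>s_1$ this equals the expression in the large parentheses. ∎

## 4 The Limiting Trade-off

Our limits are expressed through random variables $\Lambda_d$ with $2\le d\le\infty$.

- $\Lambda_2$ is standard normal.
- For $2<d<\infty$, put $\alpha=d/(d-1)$. Then $\Lambda_d$ is the $\alpha$-stable variable with mean zero and no negative jumps whose Lévy measure gives $(z,\infty)$ mass $(dz)^{-\alpha}$.
- Let $y$ range over the points of a unit-rate Poisson process on $(0,\infty)$, and put
$$\Lambda^Y=\sum_{y\le Y}\frac1y-\ln Y,\qquad \Lambda_\infty=\lim_{Y\to\infty}\Lambda^Y.$$
The increments of $\Lambda^Y$ for $Y\ge1$ form an $L^2$-bounded martingale, so $\Lambda^Y-\Lambda_\infty\to0$ almost surely and in $L^2$. The limit is a translate of the 1-stable Landau law, and its mean is $+\infty$.

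Each $\Lambda_d$ has a positive density on $\mathbb R$ and an integrable negative part $\Lambda_d^-$ [Zol86].

For $2<d<\infty$, the Lévy–Khintchine formula gives $\mathbb Ee^{-s\Lambda_d}=e^{Bs^\alpha}$ with $B=d^{-\alpha}\Gamma(2-\alpha)/(\alpha-1)$. Hence

$$\mathbb E|\Lambda_d|=\frac2\pi\int_0^\infty\frac{1-\operatorname{Re}\mathbb Ee^{iw\Lambda_d}}{w^2}\,dw=\frac{2B^{1/\alpha}}{\Gamma(1/\alpha)}.$$

Since the mean is zero, the constants $\kappa_d=\mathbb E\Lambda_d^-$ are

$$\kappa_2=\frac1{\sqrt{2\pi}},\qquad \kappa_d=\frac{\big[(d-1)\,\Gamma\big(\frac{d-2}{d-1}\big)\big]^{1-1/d}}{d\;\Gamma(1-1/d)}\quad(2<d<\infty). \tag{3}$$

The function $\tau\mapsto\mathbb E[\Lambda_d\mid\Lambda_d\le\tau]$ increases continuously and strictly from $-\infty$ to $\mathbb E\Lambda_d$. This justifies the next definition.

**Definition 4.** For $\gamma>-\mathbb E\Lambda_d$, the *critical threshold* $\tau$ is the solution of $\mathbb E[\Lambda_d\mid\Lambda_d\le\tau]=-\gamma$. The *provision curve* is $\Psi_d(\gamma)=\mathbb P(\Lambda_d\le\tau)$.

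The curve decreases continuously from 1 to 0. For $d<\infty$ we set $\Psi_d(0)=1$ and $\Psi_d(\infty)=0$.

**Lemma 3.** *Let $\tau$ be the critical threshold for $\gamma$, and let $\beta=1/(\tau+\gamma)$. Then $\beta>0$, and*

1. $\mathbb E\big(1-\beta(\Lambda_d+\gamma)\big)^+=\Psi_d(\gamma)$;
2. $\mathbb E[\Lambda_d+\gamma;\ \Lambda_d\le\tau']<0$ *for every $\tau'<\tau$.*

*Proof.* We have $\tau>\mathbb E[\Lambda_d\mid\Lambda_d\le\tau]=-\gamma$, so $\beta>0$. The left side of (1) in the lemma equals $\beta\,\mathbb E(\tau-\Lambda_d)^+=\beta(\tau+\gamma)\,\mathbb P(\Lambda_d\le\tau)$. The second claim follows from the strict monotonicity of the conditional mean. ∎

## 5 Transport Between Simplices

In Sections 5–7, $k$ and $P$ are fixed and $n\to\infty$.

**Assumption A.** There are a real number $d\ge2$ and a symmetric function $h>0$ on $(0,\infty)^k$, homogeneous of degree $d-k$, with $A=\int_{S\le1}h\,dt<\infty$. Near the origin $P$ has a density $f$, and $f(t)/h(t)\to1$ as $t\to0$.

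The assumption implies $G(s)\sim As^d$ as $s\to0$. The main example is any joint density that is continuous and positive at the origin, for which $d=k$ and $A=f(0)/k!$. Another is i.i.d. values with density asymptotic to a multiple of $v^{a-1}$ at zero, for which $d=ka$.

Let $\pi_s$ be the law of $s\,t/S$ when $t$ has density $h/A$ on $\{S\le1\}$. It lives on the simplex $\{S=s\}$, and by symmetry its mean is $(s/k)\mathbf 1$. For small $s$ this simplex lies in $T$. Put

$$V=\frac{1}{Ad\,S^{d-1}},\qquad \omega=V\,\frac hf .$$

By homogeneity, for small $s_1$ and every bounded measurable $\varphi$,

$$\int_0^{s_1}\!\!\int\varphi\,d\pi_s\,ds=\mathbb E[\varphi\,\omega;\ S\le s_1]. \tag{4}$$

Rescaling $\pi_s$ would move each type along its own ray, and different goods would then receive different virtual values. The next lemma shows that convexity lets us move every type in the direction $\mathbf 1$ instead.

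**Lemma 4.** *If $(u,q)$ satisfies (1), then for all small $s$,*

$$\int u\,d\pi_s\ \ge\ \frac1k\sum_j\mathbb E[q_j\,\omega;\ S\le s].$$

*Proof.* Put $U(s)=\int u\,d\pi_s$. Let $s<s'$ and $t\sim\pi_s$, and let $m=(s'/k)\mathbf 1$ be the mean of $\pi_{s'}$. Then

$$t^+:=t+\frac{s'-s}{k}\mathbf 1=\frac{s}{s'}\cdot\frac{s't}{s}+\Big(1-\frac s{s'}\Big)m .$$

The point $s't/s$ has law $\pi_{s'}$, and $u(m)\le U(s')$ by Jensen's inequality. By convexity, the expectation of $u(t^+)$ is at most $U(s')$. On the other hand, (1) gives $u(t^+)\ge u(t)+\frac{s'-s}{k}\sum_jq_j(t)$.

The function $U$ is Lipschitz, so it follows that $U'(s)\ge\frac1k\sum_j\int q_j\,d\pi_s$ almost everywhere. Integrate from $0$, and use $u(0)\ge0$ and (4). ∎

**Lemma 5.** *For small $\delta>0$ put $\xi=\omega\,1_{\{S\le\delta\}}$, so that $\mathbb E\xi=\delta$. There is a certificate $\ell$ with*

$$t_j-\ell_j=\frac{\delta-\xi}{k}+b_j,\qquad \mathbb Eb_j=0,\qquad \|b_j\|_2=O(\delta^{-d/2}).$$

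*Proof.* Apply (2) with $\nu=\pi_s$, bound $\int u\,d\pi_s$ by Lemma 4, and average over $s\in[\delta,2\delta]$. By (4), this shows that

$$\ell_j=\frac\xi k+\omega\,1_{\{\delta<S\le2\delta\}}\Big(\frac{2-S/\delta}{k}+\frac{\mu_j-t_j}{\delta}\Big)$$

is a certificate. By (4) again,

$$\mathbb E\ell_j=\frac\delta k+\frac{\delta}{2k}+\mu_j-\frac{3\delta}{2k}=\mu_j,$$

so $\mathbb Eb_j=0$. The second term of $\ell_j$ is $O(\delta^{-d})$, and it is supported on a set of probability $O(\delta^d)$. Together with $\|t_j\|_2<\infty$, this gives the norm bound. ∎

The heavy-tailed part $\xi$ is the same for every good. This is why the designer gains nothing, to first order, from treating the goods differently.

## 6 Complete Solution for a Fixed Number of Goods

Define the scale

$$a_n=\sqrt{\frac{n\ln n}{4A}}\quad\text{if }d=2,\qquad a_n=A^{-1/d}\,n^{1-1/d}\quad\text{if }d>2 .$$

**Theorem 1.** *Under Assumption A, as $n\to\infty$:*

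1. $\mathrm{Rev}=(\kappa_d+o(1))\,a_n$, *with $\kappa_d$ as in (3).*
2. *If $kC/a_n\to\gamma\in[0,\infty]$, then $\Pi\to\Psi_d(\gamma)$.*

*Both limits are approached by score mechanisms.*

### 6.1 The Total Score

Let $Z_n=a_n^{-1}\sum_i(V(t_i)-\mathbb EV)$, and put $\alpha=d/(d-1)$. Since $G(s)\sim As^d$, we have

$$\mathbb P(V>v)\sim A\,(Ad\,v)^{-\alpha}\qquad(v\to\infty).$$

For $d>2$, this gives $n\,\mathbb P(V>a_nz)\to(dz)^{-\alpha}$ for each $z>0$. For $d=2$, it gives $\mathbb E[V^2;V\le v]\sim(\ln v)/(2A)$, so that $n\,\mathbb E[V^2;V\le a_n]\sim a_n^2$. These are the classical conditions for attraction to the stable and normal laws [Fel71, XVII.5]. Hence $Z_n\to\Lambda_d$ in distribution.

In both cases the tail estimate also gives

$$n\,\mathbb E[V;\,V>a_n]=O(a_n),\qquad n\,\mathbb E[V^2;\,V\le a_n]=O(a_n^2).$$

Splitting each summand according to whether $V\le a_n$ has two consequences.

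- **(a)** The negative parts $Z_n^-$ are bounded in $L^2$, and so they are uniformly integrable.
- **(b)** If $|R|\le\varepsilon V$, then $\mathbb E\big|\sum_i(R(t_i)-\mathbb ER)\big|=O(\varepsilon a_n)$.

Now take $\delta=(\ln n)^{-1/4}$. Then $\sqrt n\,\delta^{1-d}=o(a_n)$, and $\delta^{-d/2}\le\delta^{1-d}$. Put $\psi(S)=V1_{\{S\le\delta\}}$, and let

$$Z_n'=a_n^{-1}\sum_i\big(\psi(S_i)-\mathbb E\psi\big),\qquad Z_n''=a_n^{-1}\sum_i\big(\xi(t_i)-\delta\big).$$

We have $|V-\psi|=O(\delta^{1-d})$. Also $|\xi-\psi|\le\varepsilon_nV$ with $\varepsilon_n\to0$, because $h/f\to1$. A variance bound for the first difference and (b) for the second give

$$\mathbb E|Z_n-Z_n'|+\mathbb E|Z_n'-Z_n''|\to0. \tag{5}$$

### 6.2 Proof of Optimality

*Upper bounds.* The sum $\sum_ib_j(t_i)$ has $L^2$ norm $o(a_n)$. By Lemmas 1 and 5 and by (5), every BIC and IR mechanism satisfies

$$\text{revenue}/a_n\ \le\ -\mathbb E[XZ_n]+o(1), \tag{6}$$

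where the error term does not depend on the mechanism. The right side is at most $\mathbb EZ_n^-+o(1)$, which tends to $\kappa_d$ by (a).

Now let $0<\gamma<\infty$. For a feasible mechanism, (6) gives $\mathbb E[X(Z_n+\gamma)]\le o(1)$. With $\beta$ from Lemma 3,

$$\mathbb EX\ \le\ \mathbb E\big[X\big(1-\beta(Z_n+\gamma)\big)\big]+o(1)\ \le\ \mathbb E\big(1-\beta(Z_n+\gamma)\big)^++o(1).$$

By (a) and Lemma 3, the right side tends to $\Psi_d(\gamma)$.

*Lower bounds.* Fix $\tau'\in\mathbb R$. Use the score mechanism with score $\psi$ and $s_1=\delta$ that builds the goods when $Z_n'\le\tau'$. By (4), $\int_0^\delta Q(s)\,ds=\mathbb E[Q(S)\,\xi]$. Since $Q_\infty\ge\mathbb EX$, Lemma 2 gives

$$\text{revenue}\ \ge\ (1-G(\delta))\;\mathbb E\Big[X\sum_i\big(\delta-\xi(t_i)\big)\Big]=-(1-G(\delta))\,a_n\,\mathbb E[XZ_n''].$$

We have $G(\delta)\to0$. By (5) and (a),

$$\mathbb E[XZ_n'']\to\mathbb E[\Lambda_d;\ \Lambda_d\le\tau'],\qquad \mathbb EX\to\mathbb P(\Lambda_d\le\tau').$$

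The choice $\tau'=0$ completes the proof of the first claim.

For the second claim with $0<\gamma<\infty$, take any $\tau'$ below the critical threshold $\tau$. By Lemma 3, revenue exceeds expected cost for all large $n$, so the mechanism is feasible. Letting $\tau'\uparrow\tau$ gives $\liminf\Pi\ge\Psi_d(\gamma)$. The cases $\gamma=0$ and $\gamma=\infty$ follow because $\Pi$ is nonincreasing in $C$. ∎

## 7 Numerical Example: Uniform Values

Let the values be independent and uniform on $[0,1]$. For one good the virtual value is $2v-1$. The optimal revenue is therefore $\mathbb E\big(\sum_i(2v_i-1)\big)^+\sim\sqrt{n/(6\pi)}$. For $k\ge2$ goods, Theorem 1 applies with $d=k$ and $A=1/k!$.

| Goods | Optimal revenue, asymptotically |
|---|---|
| $1$ | $\sqrt{n/(6\pi)}$ |
| $2$ | $\sqrt{n\ln n/(4\pi)}$ |
| $3$ | $\dfrac{6^{1/3}(2\sqrt\pi)^{2/3}}{3\,\Gamma(2/3)}\,n^{2/3}\approx1.04\,n^{2/3}$ |
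| $k\ge3$ | $\kappa_k\,(k!)^{1/k}\,n^{1-1/k}$ |

**Corollary 1.** *Linking two goods with independent uniform values raises $(1+o(1))\sqrt{(3/8)\ln n}$ times the revenue of financing them separately.*

**Corollary 2.** *Suppose that each good costs $n^{a}$, where $1/2<a<1$. With independent uniform values, the ratio of second-best to first-best surplus tends to $1$ if $k>1/(1-a)$, and to $0$ if $k<1/(1-a)$.*

For example, at cost $n^{0.6}$ two goods are almost never built, while three goods can almost always be built.

## 8 Costs Proportional to the Population

We now take $C=cn$, as in [MP90], and let the number of goods grow with $n$.

**Assumption B.** The values $t_j$ are i.i.d. on $[0,b]$, with mean $\mu_1$ and density $f$. There is an open set $O$ of probability one on which $f$ is positive and continuously differentiable. The per-capita cost satisfies $c<\mu_1$ and $\mathbb P(t_j<c)>0$.

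The expected number of agents who value the grand bundle below its per-capita cost is $nG(ck)$.

**Theorem 2.** *Under Assumption B, suppose that $n\to\infty$ and $nG(ck)\to\lambda\in(0,\infty)$. Then*

$$\Pi\to\Psi_\infty(\ln\lambda).$$

*The limit is approached by score mechanisms in which the score of an agent is $1/(nG(S_i))$, set to zero for all but the lowest types.*

The limit depends on the value distribution only through $\lambda$. The rule is a truncated harmonic-mean test on the agents' quantiles. The link between such tests and the Landau law is known in statistics [Wil19].

### 8.1 The Lower Tail of the Bundle Value

There is a unique $\theta>0$ for which the density proportional to $e^{-\theta v}f(v)$ has mean $c$. Write $\mathbb E_\theta$ for expectation under this density and $\sigma^2$ for its variance. Put $I=-\ln\mathbb Ee^{\theta(c-t_j)}>0$. The following standard estimates go back to Bahadur and Rao [BR60], and we derive them in Appendix A.

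**Lemma 6.** *As $k\to\infty$:*

1. *For each fixed $z$, $G(ck+z)\sim e^{\theta z}e^{-kI}/(\theta\sigma\sqrt{2\pi k})$.*
2. *Uniformly in $z\in\mathbb R$, $G(ck+z)=O(e^{\theta z}G(ck))$.*
3. *Fix $z$, $\varepsilon>0$ and a bounded measurable $\varphi$. Conditionally on $S\le ck+z$, the probability that $\big|\frac1k\sum_j\varphi(t_j)-\mathbb E_\theta\varphi\big|>\varepsilon$ is exponentially small in $k$.*

Under the hypothesis of Theorem 2, it follows that $k\sim(\ln n)/I$. It also follows that $nG(ck+z)\to\lambda e^{\theta z}$ locally uniformly in $z$.

The numbers $y_i=nG(S_i)$ are independent and uniform on $[0,n]$, so they converge to a unit-rate Poisson process. Below, $\tau$ and $\beta$ are the constants of Lemma 3 for $d=\infty$ and $\gamma=\ln\lambda$.

### 8.2 The Mechanism

Fix $\tau'<\tau$. By Lemma 3 and the convergence of $\Lambda^Y$, for all large $Y$ we have

$$\mathbb E[\Lambda^Y+\ln\lambda;\ \Lambda^Y\le\tau']<0. \tag{7}$$

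Fix such a $Y$ with $H=\tau'+\ln Y>0$. Let $\psi(s)=1/(nG(s))$ when $nG(s)\le Y$, and let $\psi(s)=0$ otherwise. The cutoff $s_1$ satisfies $s_1-ck\to\theta^{-1}\ln(Y/\lambda)$.

The total score of $n$ agents, or of $n-1$ agents, converges in distribution to $Z=\sum_{y\le Y}1/y$. This variable has no atom except at $0$. Hence both $\mathbb EX$ and $Q_\infty$ tend to $\mathbb P(Z\le H)$.

The function $Q$ vanishes wherever $nG(s)<1/H$, so $\int_0^{s_1}Q$ is an integral over a window of bounded length. Substituting $y=\lambda e^{\theta(s-ck)}$ and using dominated convergence,

$$\int_0^{s_1}Q(s)\,ds\ \to\ \frac1\theta\int_0^Y\mathbb P\Big(Z+\frac1y\le H\Big)\frac{dy}{y}=\frac1\theta\,\mathbb E[Z;\ Z\le H].$$

The last equality is Mecke's formula for the Poisson process.

The expected cost per agent is at most $ckQ_\infty$. By Lemma 2, revenue minus cost, per agent, is at least

$$(s_1-ck)Q_\infty-\int_0^{s_1}Q(s)\,ds-\frac{Ys_1}{n}\ \longrightarrow\ -\frac1\theta\,\mathbb E[\Lambda^Y+\ln\lambda;\ \Lambda^Y\le\tau'].$$

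This limit is positive by (7), so the mechanism is feasible for large $n$. Its provision tends to $\mathbb P(\Lambda^Y\le\tau')$. Letting $Y\to\infty$ and then $\tau'\uparrow\tau$ gives $\liminf\Pi\ge\Psi_\infty(\ln\lambda)$.

### 8.3 Proof of Optimality

Fix $\eta,K,\varepsilon>0$. Put $s_0=ck+\theta^{-1}\ln(\eta/\lambda)$ and $p_0=G(s_0)$, so that $np_0\to\eta$. Let $\nu$ be $P$ conditioned on $S\le s_0$, and define

$$\Xi(s)=\int_0^K\frac{1_{\{s\le s_0+r\}}}{G(s_0+r)}\,dr .$$

Note that $\mathbb E\,\Xi(S)=K$. As in Section 5, we need a certificate whose main part is the same for all goods. We obtain it in Appendix B by translating $\nu$ almost in the direction $\mathbf 1$.

**Lemma 7.** *For large $k$ there is a certificate $\ell$ with $\mathbb E\ell_j=\mu_1-\mathbb E_\nu S/k$ and*

$$\limsup\ \sqrt{p_0}\ \max_j\|k\ell_j-\Xi(S)\|_2\ \le\ \frac{2\varepsilon+12e^{-\theta K/4}}{\theta}.$$

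Using this certificate, write

$$k(t_j-\ell_j-c)=(\mathbb E_\nu S-ck)+(K-\Xi(S))+e_j .$$

Here $e_j$ has mean zero and $\|e_j\|_2\le kb+\|k\ell_j-\Xi(S)\|_2$. The average $\frac1n\sum_ie_j(t_i)$ has norm $\|e_j\|_2/\sqrt n$, and $k=o(\sqrt n)$. By Lemma 1, every feasible mechanism therefore satisfies

$$\mathbb E[XB_n]\ \ge\ -\Delta-o(1), \tag{8}$$

where

$$B_n=\theta(\mathbb E_\nu S-ck+K)-\frac\theta n\sum_i\Xi(S_i),\qquad \Delta=\frac{2\varepsilon+12e^{-\theta K/4}}{\sqrt\eta}.$$

We next find the limit of $B_n$. Put $Y=\eta e^{\theta K}$. By Lemma 6 and dominated convergence,

$$\mathbb E_\nu(s_0-S)=\int_0^\infty\frac{G(s_0-w)}{G(s_0)}\,dw\to\frac1\theta .$$

Also $nG(s_0+r)\to\eta e^{\theta r}$ uniformly for $r\in[0,K]$. Viewed as a function of $y=nG(S)$, the quantity $\theta\,\Xi(S)/n$ thus has bounded support and converges uniformly to $(1/\max\{y,\eta\}-1/Y)^+$. Hence $B_n$ is bounded above and converges in distribution to

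$$B=\ln\frac Y\lambda-1-\sum_{y\le Y}\Big(\frac1{\max\{y,\eta\}}-\frac1Y\Big).$$

By (8), $\mathbb EX\le\mathbb E(1+\beta B_n)^++\beta\Delta+o(1)$. Therefore

$$\limsup\Pi\ \le\ \mathbb E(1+\beta B)^++\beta\Delta .$$

Let $\varepsilon\to0$ and $K\to\infty$ with $\eta$ fixed. Then $\Delta\to0$. The number of Poisson points in $(0,Y]$, divided by $Y$, tends to $1$ in $L^2$. Consequently $B\to-\ln\lambda-\Lambda_{(\eta)}$ in $L^2$, where

$$\Lambda_{(\eta)}=\Lambda_\infty-\sum_{y<\eta}\Big(\frac1y-\frac1\eta\Big).$$

These variables are integrable, and they increase to $\Lambda_\infty$ as $\eta\downarrow0$. By dominated convergence and Lemma 3,

$$\limsup\Pi\ \le\ \mathbb E\big(1-\beta(\Lambda_\infty+\ln\lambda)\big)^+=\Psi_\infty(\ln\lambda).$$

This proves Theorem 2. ∎

## Appendix A. Tail Estimates: Proof of Lemma 6

Let $P_\theta$ be the product of $k$ tilted densities, and put $D=S-ck$. Then $dP/dP_\theta=e^{-kI}e^{\theta D}$, so

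$$G(ck+z)=e^{-kI}\,\mathbb E_\theta[e^{\theta D};\ D\le z].$$

Under $P_\theta$, the variable $D$ is a sum of $k$ i.i.d. bounded, centered, nonlattice variables. We use two facts about it.

- By the Berry–Esseen theorem, every unit interval has probability $O(k^{-1/2})$, uniformly in its position.
- By the local limit theorem [Sto65], a fixed bounded interval $J$ has probability $(|J|+o(1))/(\sigma\sqrt{2\pi k})$.

Summing the first fact over unit intervals gives $G(ck+z)=O(e^{-kI}e^{\theta z}/\sqrt k)$ uniformly in $z$. The same sum controls the contribution of very negative $D$, so the second fact gives claim 1. Claim 2 follows from these two estimates.

By claim 1, the law of $t$ conditioned on $D\le z$ has density $O(\sqrt k)$ with respect to $P_\theta$. Claim 3 now follows from Hoeffding's inequality under $P_\theta$. ∎

## Appendix B. Transport by Translation: Proof of Lemma 7

**The transport.** Since $O$ has probability one, there is a smooth function $g$ with compact support in $O$ such that

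$$0\le g\le2,\qquad \mathbb E_\theta g=1,\qquad \mathbb E_\theta(g-1)^2\le\varepsilon^2 .$$

Let $L=k^{1/3}$. For $0\le r\le L$ define $\Phi_r(t)_j=t_j+r\,g(t_j)/k$. For large $k$, the map $v\mapsto v+rg(v)/k$ is an increasing diffeomorphism of $\mathbb R$ that fixes every point outside the support of $g$. It therefore preserves that support, and $\Phi_r$ maps $T$ to itself.

Let $(u,q)$ satisfy (1). The function $r\mapsto u(\Phi_rt)$ is convex and nonnegative, and $\frac1k\sum_jq_j(\Phi_rt)\,g(t_j)$ is a subderivative of it. Hence

$$u(\Phi_Lt)\ \ge\ \frac1k\sum_j\int_0^Lq_j(\Phi_rt)\,g(t_j)\,dr .$$

Take the expectation over $t\sim\nu$, and apply (2) to the image of $\nu$ under $\Phi_L$. Let $\rho_r$ be the density, with respect to $P$, of the image of $\nu$ under $\Phi_r$. Put $g_{r,j}(t)=g\big((\Phi_r^{-1}t)_j\big)$. We obtain the certificate

$$\ell_j=\frac1k\int_0^L\rho_r\,g_{r,j}\,dr+\rho_L\cdot(\mu_1-t_j).$$

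Its mean is

$$\frac Lk\,\mathbb E_\nu g(t_j)+\mu_1-\mathbb E_\nu(\Phi_Lt)_j=\mu_1-\frac{\mathbb E_\nu S}{k},$$

as required.

**The densities.** By the change of variables formula, $\rho_r(\Phi_rt)=J_r(t)/p_0$ for $\nu$-almost every $t$, where

$$J_r(t)=\prod_j\frac{f(t_j)}{f\big(t_j+rg(t_j)/k\big)\,\big(1+rg'(t_j)/k\big)} .$$

The factors with $t_j$ outside the support of $g$ equal $1$. Let $\zeta=(gf)'/f$ on the support of $g$, and let $\zeta=0$ elsewhere. The function $\zeta$ is bounded, and integration by parts gives $\mathbb E_\theta\zeta=\theta\,\mathbb E_\theta g=\theta$.

Since $f'/f$ is uniformly continuous on the support of $g$,

$$\ln J_r(t)=-r\Big(\frac1k\sum_j\zeta(t_j)+o(1)\Big)$$

uniformly in $t$ and in $r\le L$. Together with claim 3 of Lemma 6, this has two consequences.

- For fixed $r$, the variable $J_r$ is bounded and tends to $e^{-\theta r}$ in $\nu$-probability.
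- Outside an event of $\nu$-probability $e^{-\Omega(k)}$, we have $J_r\le e^{-\theta r/2}$ for all $r\le L$. On that event, $J_r\le e^{O(L)}$.

Since $L=o(k)$, for large $k$ and all $r\le L$ we get

$$p_0\|\rho_r\|_2^2=\mathbb E_\nu J_r\le2e^{-\theta r/2}. \tag{9}$$

**The far part.** By (9) and Minkowski's inequality,

$$\sqrt{p_0}\,\Big\|\int_K^L\rho_r\,g_{r,j}\,dr\Big\|_2\le\frac{8\sqrt2}{\theta}\,e^{-\theta K/4},$$

$$\sqrt{p_0}\,\big\|k\rho_L\cdot(\mu_1-t_j)\big\|_2\le\sqrt2\,kb\,e^{-\theta L/4}\to0 .$$

**The near part.** Fix $r\le K$, and let $\rho_r^*=1_{\{S\le s_0+r\}}/G(s_0+r)$, so that $\Xi(S)=\int_0^K\rho_r^*\,dr$. By symmetry among the coordinates and claim 3 of Lemma 6,

$$p_0\|\rho_r(g_{r,j}-1)\|_2^2=\mathbb E_\nu\Big[J_r\cdot\frac1k\sum_m(g(t_m)-1)^2\Big]\to e^{-\theta r}\,\mathbb E_\theta(g-1)^2\le\varepsilon^2e^{-\theta r}.$$

Next, expanding the square gives

$$p_0\|\rho_r-\rho_r^*\|_2^2=\mathbb E_\nu J_r+\frac{p_0}{G(s_0+r)}\Big(1-2\,\nu\Big\{S+\frac rk\sum_mg(t_m)\le s_0+r\Big\}\Big).$$

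Both $\mathbb E_\nu J_r$ and $p_0/G(s_0+r)$ tend to $e^{-\theta r}$. Under $\nu$, the average of the $g(t_m)$ tends to $1$ in probability, while $s_0-S$ converges to an exponential variable. The probability in the last display therefore tends to $1$, and the whole expression tends to $0$.

All of these quantities are bounded uniformly in $r\in[0,K]$. By Minkowski's inequality and dominated convergence,

$$\limsup\ \sqrt{p_0}\,\Big\|\int_0^K\rho_r\,g_{r,j}\,dr-\Xi(S)\Big\|_2\le\int_0^K\varepsilon e^{-\theta r/2}\,dr\le\frac{2\varepsilon}{\theta}.$$

By symmetry, the norms do not depend on $j$. Adding the near and far parts, and using $8\sqrt2<12$, proves the lemma. ∎
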